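\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4,parskip,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\id}{\mathfrak{d}}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

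\title{Kummer constructions along graphs and CM newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be any imaginary quadratic field and $h$ its class number. We realise the newforms of weight $mh+1$ with rational coefficients and complex multiplication by $K$ in smooth Calabi--Yau varieties over $\Q$, for all odd weights and for all even weights above an explicit bound. No assumption is made on the structure of the class group. The varieties are resolved quotients of Weil restrictions of elliptic curves and K3 surfaces. The group is read off from a graph, chosen so that a crepant resolution descends to $\Q$.
\end{abstract}

\section{Introduction}

Mazur and van Straten asked whether every newform of weight $n+1$ with rational Fourier coefficients comes from a Calabi--Yau $n$-fold over $\Q$ (see \cite{PR}). Throughout, a Calabi--Yau $n$-fold is a \emph{smooth} projective geometrically connected variety with trivial canonical bundle and $H^i(\OO)=0$ for $0<i<n$. It \emph{realises} a newform $f$ if, for every $\ell$, the $\ell$-adic representation of $f$ is a subrepresentation of its middle cohomology.

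For forms with complex multiplication (CM) by a field $K$, the known answers depend on the class group $\Cl(K)$. Class number one is covered by the iterated Kummer construction of Cynk and Hulek \cite{CH} (see also \cite{Bu}). In weight $3$, Elkies and Sch\"utt treat all known fields \cite{ES}. In weight $4$, Cynk and Sch\"utt \cite[Thm.~1]{CS} reach class number three by applying Borcea's construction \cite{Bo} to the Weil restriction of an elliptic curve. They have to exclude $\Q(\sqrt{-4027})$, which has class group $(\Z/3\Z)^2$. Together, these results concern finitely many fields.

The quotient used in \cite{CS} makes sense for any class number $h$. However, it has singularities $y^2=x_1\cdots x_h$ whose crepant resolutions are permuted by the Galois group, and in general none of them descends to $\Q$. In this paper we overcome this problem for all imaginary quadratic fields.

Write the odd part of $\Cl(K)$ as a product of $r\geq 1$ cyclic groups, with $r$ minimal. Put $\delta=2$ if $h$ is odd and $2$ is inert in $K$, and $\delta=1$ otherwise.

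\begin{Theorem}\label{thm}
Let $K$ be an imaginary quadratic field of class number $h$, and let $n$ be a positive multiple of $h$. Assume that
\[
n \text{ is even}\qquad\text{or}\qquad n\geq \delta\,(r-1)\,h.
\]
Then every newform of weight $n+1$ with rational coefficients and CM by $K$ is realised in a Calabi--Yau $n$-fold over $\Q$. If the inequality holds and $n>1$, this variety can be chosen simply connected.
\end{Theorem}

The case $n=3$ is the theorem of \cite{CS}. For a given field, at most $r-1$ multiples of $h$ are left out, and none if $h$ is even. In particular, every imaginary quadratic field occurs. For the field excluded in \cite{CS} we obtain:

\begin{Corollary}\label{cor}
For every $m\geq 2$, all newforms of weight $9m+1$ with rational coefficients and CM by $\Q(\sqrt{-4027})$ are realised in simply connected Calabi--Yau varieties over $\Q$.
\end{Corollary}

Newforms of weight $n+1$ with rational coefficients can exist when only the exponent of $\Cl(K)$ divides $n$ \cite{S1}. So Theorem \ref{thm} does not answer the question for all CM forms. In particular, weight $4$ remains open for $\Q(\sqrt{-4027})$. By Fit\'e and Guitart \cite{FG}, there is not even an abelian threefold over $\Q$ which is geometrically isogenous to the cube of a curve with CM by this field. Our second result shows that conditions of both kinds appearing in Theorem \ref{thm} are forced on any Kummer construction. The precise meaning of ``Kummer type'' is given in section \ref{s:opt}.

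\begin{Theorem}\label{thm:opt}
If there is a Calabi--Yau $n$-fold over $\Q$ of Kummer type with CM by $K$, then the odd part of $h$ divides $n$. If $h$ is odd and $r\leq 2$, then such a variety exists if and only if $h\mid n$ and $n\geq\delta(r-1)h$.
\end{Theorem}

The idea behind Theorem \ref{thm} is to use $r$ involutions on each factor instead of one. We arrange the Galois conjugates in an $r$-dimensional grid and couple the $i$-th involutions only along lines in the $i$-th direction. Each line has only dihedral symmetry, and this is respected by a crepant resolution.

Section \ref{s:K3} provides the curves and surfaces that serve as building blocks. The quotients are introduced in section \ref{s:graph} and resolved in section \ref{s:res}. Theorem \ref{thm} is proved in section \ref{s:mod} and Theorem \ref{thm:opt} in section \ref{s:opt}. The last section gives equations for $\Q(\sqrt{-4027})$.

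\section{Curves and K3 surfaces with involutions}\label{s:K3}

Number fields are taken inside $\Qb\subset\C$, and $G_k=\Gal(\Qb/k)$. Fundamental groups refer to the complex points.

\begin{Definition}
A Calabi--Yau variety $Y$ over $k$ is \emph{marked} by a finite non-empty family $(\iota_a)_{a\in I}$ of commuting involutions over $k$, the \emph{marks}, if the following holds.
\begin{enumerate}[(M1)]
\item Each $\iota_a$ acts by $-1$ on the holomorphic volume form.
\item For $y\in Y(\C)$, let $I(y)=\{a:\iota_a(y)=y\}$. The stabiliser of $y$ in $(\Z/2\Z)^I$ is $(\Z/2\Z)^{I(y)}$. Moreover, there is a local coordinate system at $y$ with distinct members $x_a$, $a\in I(y)$, such that $\iota_a$ changes the sign of $x_a$ and fixes the other coordinates.
\end{enumerate}
A mark is \emph{ramified} if it has fixed points, and \emph{free} otherwise.
\end{Definition}

\begin{Example}\label{ex}
An elliptic curve has the ramified mark $z\mapsto -z$. A rational point $P$ of order two gives a second ramified mark $z\mapsto P-z$, since the product of the two involutions has no fixed points.
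\end{Example}

A CM curve need not have such a point over its minimal field of definition. We therefore also need K3 surfaces. Let $L/k$ be a quadratic extension, $E$ an elliptic curve over $L$, and $E'$ its conjugate. Put $A=\Res_{L/k}E$, so that $A_{\Qb}=E\times E'$.

\begin{Lemma}\label{l:inose}
Assume that $j(E)\neq j(E')$. Then there is a K3 surface $S$ over $k$ with two ramified marks and a dominant rational map $\Km(A)\dashrightarrow S$ over $\Qb$.
\end{Lemma}

\begin{proof}
Let $J=j(E)/1728$ and $J'=j(E')/1728$. These do not lie in $k$, so $\alpha=JJ'$ and $\beta=(1-J)(1-J')$ are non-zero elements of $k$. Let $S$ be the minimal model of
\begin{equation}\label{eq:inose}
y^2=x^3-3\alpha\beta\,x+\alpha\beta\,(t+\beta/t-2\beta).
\end{equation}
This is Inose's K3 surface \cite{I}, in the form given in \cite[\S4]{S2} up to a rescaling of the variables. Its pull-back under $t\mapsto t^2$ is geometrically birational to $\Km(A)$, see \cite{Sh} and \cite[\S4]{S2}.

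The involutions $\iota_1:y\mapsto -y$ and $\iota_2:t\mapsto\beta/t$ commute and change the sign of $dt\wedge dx/(ty)$. So they act as reflections at their fixed points. The fixed points of $\iota_1\iota_2$ lie in the fibres $t=\pm\sqrt\beta$. Up to a non-zero factor, these fibres have discriminants $(1\mp\sqrt\beta)^2-\alpha$, whose product is
\[
(1+\beta-\alpha)^2-4\beta=(J-J')^2\neq0.
\]
Thus both fibres are smooth, and $\iota_2$ fixes them pointwise. Hence a fixed point of $\iota_1\iota_2$ is fixed by both involutions. There they act as distinct commuting reflections, which gives (M2).
\end{proof}

Next we recall the involutions of Lieberman and of Kond\=o--Mukai (see \cite{M}). We include the construction because we need their field of definition.

\begin{Lemma}\label{l:enriques}
The surface $\Km(A)$ has a free mark over $k$ in each of the following cases.
\begin{enumerate}[(a)]
\item $E$ has an $L$-rational point of order two.
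\item There is an isomorphism $\theta:E[2]\to E'[2]$ whose graph in $A[2]$ is $G_k$-stable, and which is not induced by an isomorphism $E\to E'$ over $\Qb$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A fixed point free involution of a K3 surface always satisfies (M1).

(a) Let $P$ be the point and $P'$ its conjugate. The map $(z,z')\mapsto(P-z,z'+P')$ has no fixed points on $A/\pm1$. Its Galois conjugates agree with it up to $-1$.

(b) The graph of $\theta$ gives four points $p_1,\dots,p_4$ on the quadric $Q=(E/\pm1)\times(E'/\pm1)\subset\PP^3$. No two of them lie on a line of $Q$. They are not coplanar: otherwise they would lie on a smooth conic, which is the graph of an isomorphism $E/\pm1\to E'/\pm1$, and this would lift to an isomorphism inducing $\theta$. Take the $p_i$ as coordinate points. After scaling the coordinates over $\Qb$, the quadric is given by
\[
q=\lambda(x_1x_2+x_3x_4)+\mu(x_1x_3+x_2x_4)+\nu(x_1x_4+x_2x_3),\qquad \lambda\mu\nu\neq0.
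\]
Smoothness means that $\lambda\pm\mu\pm\nu\neq0$ for all signs. With $l_i=\partial q/\partial x_i$, the Kummer surface is the resolved double cover $w^2=l_1l_2l_3l_4$ of $Q$.

The Cremona involution $\kappa:x_i\mapsto1/x_i$ preserves $Q$. Put $\pi=x_1x_2x_3x_4$. On $Q$ we have $l_i(1/x)=-x_i^2\,l_i(x)/\pi$. So $\kappa$ lifts to the involution
\[
\varepsilon:(x,w)\mapsto(1/x,\ w/\pi)
\]
of $\Km(A)$. The quadric meets the edges of the coordinate tetrahedron only at the $p_i$, and transversally. Hence $\kappa$ is regular on the blow-up $Q'$ of $Q$ at the $p_i$, to which $\Km(A)$ maps. It interchanges the exceptional curve over $p_i$ with the conic $x_i=0$, and these two curves are disjoint. So the fixed points of $\kappa$ on $Q'$ are the points of $Q$ with all $x_i=\pm1$. These are the four points with $\pi=-1$. There $l_i=\pm\lambda\pm\mu\pm\nu\neq0$, and $\varepsilon$ sends $w$ to $-w$. Thus $\varepsilon$ is free, whereas the other lift of $\kappa$ is not.

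Finally, $\kappa$ is the only transformation $x_i\mapsto c_i/x_i$ preserving $Q$. So $\varepsilon$ is determined by the cover $\Km(A)\to Q$ and the set $\{p_1,\dots,p_4\}$. Both are defined over $k$, and hence so is $\varepsilon$.
\end{proof}

\section{Kummer construction along a graph}\label{s:graph}

Let $W$ be a product of Weil restrictions to $k$ of marked Calabi--Yau varieties over finite extensions of $k$. Then
\[
W_{\Qb}=\prod_{e\in\mathcal E}Y_e,
\]
where $G_k$ permutes the factors. Let $I$ be the disjoint union of the sets of marks of the $Y_e$. The group $\Lambda=(\Z/2\Z)^I$ acts on $W_{\Qb}$, and the action satisfies (M2). We choose a partition $I=\bigsqcup_{v\in V}I_v$ with the following properties.
\begin{enumerate}[(P1)]
\item $G_k$ permutes the sets $I_v$, and no $I_v$ contains two marks of the same factor.
\item The bipartite graph on $\mathcal E\sqcup V$, in which each mark joins its factor to its part, is connected.
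\end{enumerate}

\begin{Definition}
Let $\Gamma$ be the kernel of the map $\Lambda\to(\Z/2\Z)^V$ which sums over each $I_v$. The \emph{Kummer quotient} of the graph is $X=W/\Gamma$.
\end{Definition}

By (P1), $X$ is defined over $k$. For elliptic curves with one mark each and a single part, this is the quotient of \cite{CS}. Quotients of three elliptic curves by groups that also involve translations are studied in \cite{DW}.

\begin{Lemma}\label{l:coh}
Let $n=\dim X$. The canonical sheaf of $X$ is trivial. Any projective resolution $\tilde X$ over $k$ has $H^i(\tilde X,\OO)=0$ for $0<i<n$, and $H^n(W_{\Qb},\Qb_\ell)^\Gamma$ embeds $G_k$-equivariantly into $H^n(\tilde X_{\Qb},\Qb_\ell)$.
\end{Lemma}

\begin{proof}
The group $\Gamma$ preserves the volume form by (M1) and acts freely in codimension one by (M2). This gives the first claim. Quotient singularities are rational, so $H^*(\tilde X,\OO)=H^*(W,\OO)^\Gamma$ over $\Qb$. By the K\"unneth formula, $H^*(W,\OO)$ is a sum of lines indexed by the subsets $U\subset\mathcal E$. A mark acts on such a line by $-1$ if its factor lies in $U$, and by $1$ otherwise. The line is $\Gamma$-invariant exactly if this sign is constant on every $I_v$. By (P2), this means $U=\emptyset$ or $U=\mathcal E$. Finally, $H^n(W)^\Gamma=H^n(X)$ injects into $H^n(\tilde X)$ because $X$ satisfies Poincar\'e duality with rational coefficients.
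\end{proof}

\section{Resolution of singularities}\label{s:res}

To resolve $X$ over $k$, we impose a third condition.
\begin{enumerate}
\item[(P3)] The sets $I_v$ carry cyclic orders which $G_k$ respects up to reversal.
\end{enumerate}
It holds automatically if all parts have at most three elements.

\begin{Proposition}\label{p:res}
Under (P1)--(P3), $X$ has a projective crepant resolution $\tilde X$ over $k$, and $\tilde X$ is Calabi--Yau.
\end{Proposition}

\begin{proof}
By (M2), $W/\Lambda$ is smooth, and the fixed locus of $\iota_a$ maps to a divisor with local equation $x_a^2$. Let $\II_a$ be the pull-back of its ideal sheaf to $X_{\Qb}$. Put
\[
\II=\prod_{v\in V}\ \prod_{B\subset I_v}\Bigl(\,\prod_{a\in B}\II_a+\prod_{a\in I_v\setminus B}\II_a\Bigr),
\]
where $B$ runs through the non-empty proper arcs of the cyclic order. By (P3), $\II$ is defined over $k$. Let $\tilde X$ be the normalised blow-up of $\II$. By Lemma \ref{l:coh}, it suffices to check that $\tilde X$ is smooth and crepant. This can be done locally over $\C$.

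Let $w\in W(\C)$ and $s_v=\#(I(w)\cap I_v)$. Near the image of $w$, the variety $X$ is the product of a smooth factor and the toric varieties
\[
\C^{s_v}/\{\text{even sign changes}\}.
\]
The ideal $\II$ is a product of monomial ideals coming from these factors. So we may treat one factor at a time. Let $s=s_v>0$, and number its coordinates $x_1,\dots,x_s$ in the induced cyclic order. The arcs of $I_v$ induce all arcs of $\{1,\dots,s\}$.

The invariants are generated by the $x_i^2$ and $x_1\cdots x_s$. If $u_i$ denotes the order of $x_i^2$ along a one-parameter subgroup, the toric variety is given by the cone $u_i\geq0$ in the lattice
\begin{equation}\label{eq:N}
N=\{u\in\Z^s:\ u_1+\dots+u_s\text{ even}\}.
\end{equation}
The fan of the normalised blow-up consists of the domains of linearity of the order function of $\II$. It is therefore cut out by the walls $\sum_{i\in B}u_i=\sum_{i\notin B}u_i$ for the proper arcs $B$. We use the integral coordinates on $N$ given by
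\[
z=\tfrac12(u_1+\dots+u_s),\qquad z_i=u_1+\dots+u_i\quad(1\leq i<s),
\]
and put $z_0=0$. The slice $z=1$ of the cone is the simplex
\[
\Delta:\quad 0\leq z_1\leq\dots\leq z_{s-1}\leq2,
\]
and the walls become $z_i-z_j=1$ for $0\leq j<i<s$. These are all the hyperplanes of the arrangement $z_i-z_j\in\Z$ that meet the interior of $\Delta$. The facets of $\Delta$ also lie in the arrangement. Now the arrangement cuts $\mathbb R^{s-1}$ into the integral translates of the simplices
\[
0\leq z_{\rho(1)}\leq\dots\leq z_{\rho(s-1)}\leq1,\qquad \rho\text{ a permutation},
\]
and these are unimodular. Hence every maximal cone is spanned by a basis of $N$ lying in $z=1$. So $\tilde X$ is smooth. The form $dx_1\wedge\dots\wedge dx_s$ vanishes to order $z-1=0$ along every toric divisor, so the resolution is crepant.
\end{proof}

\begin{Remark}
This triangulation of a dilated simplex is classical \cite[Ch.~III]{KKMS}. What matters here is its dihedral symmetry. For $s=3$ it gives the resolution of \cite{CS}.
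\end{Remark}

The next statement allows us to iterate the construction, as in \cite{CH}.

\begin{Corollary}\label{c:marks}
Assume that every $I_v$ is $G_k$-stable and has at most two elements. Then $\tilde X$ is marked by the standard generators $\iota_v$ of $\Lambda/\Gamma=(\Z/2\Z)^V$. If all marks of the $Y_e$ are ramified, then so are the $\iota_v$.
\end{Corollary}

\begin{proof}
The $\iota_v$ are defined over $k$, preserve $\II$ and satisfy (M1). The stabiliser of the image of $w$ in $X$ is generated by the $\iota_v$ with $s_v>0$. Each of these acts only on its own factor of the local product. If $s_v=1$, it acts by $x_1\mapsto-x_1$. If $s_v=2$, the resolved factor has charts $(x_1^2,x_2/x_1)$ and $(x_2^2,x_1/x_2)$, and $\iota_v$ changes the sign of the second coordinate. This proves (M2) and the last claim.
\end{proof}

\begin{Proposition}\label{p:pi1}
Assume that there are at least two factors $Y_e$, that each is an elliptic curve or simply connected, and that all marks are ramified. Then $\tilde X$ is simply connected.
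\end{Proposition}

\begin{proof}
Since $X$ has quotient singularities, $\pi_1(\tilde X)=\pi_1(X)$ by \cite[Thm.~7.8]{Ko}. We may forget the marks which form a part by themselves, as this does not change $\Gamma$. By (P2), every factor keeps at least one mark.

Let $\Pi_e$ be the group of all lifts, to the universal cover of $Y_e$, of products of its marks. Call a lift of a mark a \emph{reflection} if it has a fixed point. Reflections have order two and generate $\Pi_e$. This is clear if $Y_e$ is simply connected. For an elliptic curve, every lattice translation is a product of two lifts of the same mark.

Let $\Pi=\prod\Pi_e$, and let $\tilde\Gamma$ be the kernel of the surjection $\Pi\to(\Z/2\Z)^V$. By \cite{A}, $\pi_1(X)$ is the quotient of $\tilde\Gamma$ by the subgroup generated by the elements with fixed points. Let $R\subset\tilde\Gamma$ be generated by the products of two reflections which lift distinct marks of the same part. These products have fixed points, because the two reflections act on different factors. The group $R$ is normal in $\Pi$.

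Since $\#I_v\geq2$, all reflections over $I_v$ have the same image $\gamma_v$ in $\Pi/R$. Any two of the $\gamma_v$ can be represented in different factors, so they commute. They generate $\Pi/R$, which therefore has order at most $2^{\#V}$. Hence $R=\tilde\Gamma$.
\end{proof}

\section{Modularity in the CM case}\label{s:mod}

We fix the following notation.

\begin{tabular}{ll}
$K$ & imaginary quadratic field of class number $h$\\
$G$ & odd part of $\Cl(K)$; $G=C_1\times\dots\times C_r$ with $C_i$ cyclic, $h=2^t\,\#G$\\
$H$ & Hilbert class field; $\Gal(H/\Q)=\Cl(K)\rtimes\langle c\rangle$\\
$c$ & complex conjugation; it acts on $\Cl(K)$ by inversion\\
$F$ & $\Q(j(\OO_K))$, the fixed field of $c$ in $H$\\
$E$ & elliptic curve over $F$ with $j$-invariant $j(\OO_K)$\\
$F_0$ & fixed field of $c$ and the $2$-Sylow subgroup of $\Cl(K)$
\end{tabular}

A composition series of the $2$-Sylow subgroup gives a tower of quadratic extensions $F_0\subset F_1\subset\dots\subset F_t=F$. For the theory of complex multiplication we refer to \cite[Ch.~II]{Si}.

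Let $k\subset F$. We call a Hecke character $\psi$ of $kK$ \emph{admissible of type $d$} if it has values in $K$ and satisfies
\[
\psi(\bar\ia)=\overline{\psi(\ia)},\qquad \psi\bigl((a)\bigr)=N_{kK/K}(a)^d\ \text{ for } a\equiv1\text{ modulo the conductor}.
\]
After embedding $\Qb$ into $\Qb_\ell$, we view $\psi$ as a character of $G_{kK}$ by means of geometric Frobenius elements. A marked Calabi--Yau $d$-fold over $k$ is \emph{admissible} if there is such a $\psi$ with the following property: for every $\ell$, the middle cohomology contains a line on which $G_{kK}$ acts through $\psi$ and every mark acts by $-1$. By Deuring's theorem, $E$ is admissible with either marking from Example \ref{ex}.

Let $n=mh$. We prove Theorem \ref{thm} in six steps.

\textbf{Step 1.} \emph{Let $W$ be a product of Weil restrictions to $k$ of admissible varieties over fields between $k$ and $F$. Then $H^{\dim W}(W)$ contains a line on which $G_{kK}$ acts through an admissible character of type $\dim W$ and every mark acts by $-1$.}

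For a product, the characters are multiplied. Consider $\Res_{L/k}Y$ with $L\subset F$, where $Y$ has character $\psi$ of type $d$. Since $[LK:kK]=[L:k]$, the group $G_{kK}$ permutes the conjugates of $Y$ transitively. It acts on the tensor product of the conjugates of the given line through the transfer of $\psi$, multiplied by the $d$-th power of the sign of the permutation. By class field theory, the transfer is the restriction of $\psi$ to the ideals of $kK$. This is admissible of type $d\,[L:k]$. The sign extends to $G_k$, so it is admissible of type $0$. This proves the claim.

The line is $\Gamma$-invariant, so it survives in $\tilde X$ by Lemma \ref{l:coh}. Corollary \ref{c:marks} now gives two operations on admissible varieties with ramified marks.
\begin{itemize}
\item \emph{Descent.} Let $Y$ over $F_{i+1}$ have $s$ marks. Pair each mark with its conjugate on $\Res_{F_{i+1}/F_i}Y$. The result is defined over $F_i$, has dimension $2\dim Y$, and has $s$ marks.
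\item \emph{Join.} Let $Y$ and $Y'$ over $F_0$ have $s$ and $s'$ marks. Pair one mark of $Y$ with one of $Y'$ and leave the others single. The result has dimension $\dim Y+\dim Y'$ and has $s+s'-1$ marks.
\end{itemize}
By Proposition \ref{p:pi1}, both operations turn elliptic curves and simply connected varieties into simply connected varieties.

In Steps 2 and 5 we have $h>1$, so $\OO_K^*=\{\pm1\}$. We use the quadratic extension
\begin{equation}\label{eq:Lk}
L/k=H/F\ \text{ if $h$ is odd},\qquad L/k=F/F_{t-1}\ \text{ if $h$ is even}.
\end{equation}

\textbf{Step 2.} \emph{Let $h>1$, let $C$ be an elliptic curve over $L$ with CM by $\OO_K$, and put $A=\Res_{L/k}C$. Then the marked surfaces of Lemmas \ref{l:inose} and \ref{l:enriques} are admissible.}

First, $H^2(A)$ contains an admissible character $\psi$ of type $2$. For $h$ even this is Step 1. For $h$ odd, take $\psi=\psi_C\psi_{C'}$ and note that $\psi_{C'}(\bar\ia)=\overline{\psi_C(\ia)}$. No non-trivial power of $\psi$ is a power of the norm, so the line lies in the transcendental part $T(A)\otimes\Qb_\ell\cong T(\Km(A))\otimes\Qb_\ell$. Marks on a K3 surface act by $-1$ on the transcendental lattice. This settles the case of $\Km(A)$.

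Let $g:\Km(A)\dashrightarrow S$ be the map of Lemma \ref{l:inose}, and put $T=T(\Km(A))\otimes\Q$. The algebra of Hodge endomorphisms of $T$ is $K$. It is spanned by the maps induced by the action of $\OO_K$ on $A$, so it commutes with $G_{kK}$. For $\sigma\in G_k$, both $g$ and its conjugate ${}^\sigma g$ induce Hodge isomorphisms $T(S)\otimes\Q\to T$. Hence
\[
u(\sigma)=({}^\sigma g)^*(g^*)^{-1}=\sigma g^*\sigma^{-1}(g^*)^{-1}\in K^*.
\]
This is a cocycle with finitely many values, and it is independent of $\ell$. On $G_{kK}$ it is a homomorphism, so there it has values $\pm1$. The cocycle relation shows that this quadratic character is invariant under conjugation by $G_k$. Thus $T(S)\otimes\Qb_\ell$ contains the admissible character $\psi u$.

\textbf{Step 3.} \emph{If $m\geq\delta(r-1)$, there is an admissible variety $Y$ over $F_0$ of dimension $2^tm$ with $r$ ramified marks. It is an elliptic curve or simply connected.}

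Descending $E$ from $F$ to $F_0$, we obtain a variety $Z_1$ of dimension $2^t$ with one mark. For $r\geq2$ we also construct a variety $Z_2$ over $F_0$ of dimension $2^t\delta$ with two marks.

If $2$ is not inert, then $E$ has an $F$-rational point of order two. Indeed, if $(2)=\p^2$, take the generator of $E[\p]$. If $(2)=\p\bar\p$ splits, take the sum of the generators of $E[\p]$ and $E[\bar\p]$. There are three cases.
\begin{itemize}
\item If $h$ is odd and $2$ is not inert, let $Z_2=E$ with the two marks of Example \ref{ex}.
\item If $h$ is odd and $2$ is inert, choose $C$ over $H$ belonging to a non-trivial ideal class. This class differs from its inverse, so $j(C)\notin F$. Let $Z_2$ be the surface of Lemma \ref{l:inose}.
\item If $h$ is even, then $j(E)\notin F_{t-1}$. Apply Lemma \ref{l:inose} to $E$ and descend the surface from $F_{t-1}$ to $F_0$.
\end{itemize}
Now join $r-1$ copies of $Z_2$ and $m-\delta(r-1)$ copies of $Z_1$.

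\textbf{Step 4.} \emph{If $m\geq\delta(r-1)$, there is a Calabi--Yau $n$-fold over $\Q$ whose middle cohomology contains an admissible character $\phi_0$ of $K$ of type $n$. It is simply connected if $n>1$.}

Let $W=\Res_{F_0/\Q}Y$. Its factors $Y_g$ are indexed by $g\in G$, and $G_\Q$ permutes them through maps $g\mapsto\pm g+g_0$. The marks are indexed by the pairs $(g,i)$ with $1\leq i\leq r$, and $G_\Q$ fixes the second entry. As parts we take the sets
\[
(g+C_i)\times\{i\},
\]
cyclically ordered by a fixed generator of $C_i$. Translations preserve these orders and inversion reverses them. So (P1) and (P3) hold. Condition (P2) holds because the $C_i$ generate $G$. The claim follows from Step 1 and Propositions \ref{p:res} and \ref{p:pi1}. (If $G$ is trivial, the variety is $Y$ itself.)

\textbf{Step 5.} \emph{The first assertion of Step 4 holds whenever $n$ is even.}

By Step 4 we may assume that $h>1$. We check that Lemma \ref{l:enriques} applies to $E$ over the extension (\ref{eq:Lk}). If $2$ is not inert, we are in case (a). So let $2$ be inert, that is, $\OO_K/2=\F_4$.

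If $h$ is odd, then $E'=E$. Let $\theta$ be multiplication by $\omega\in\F_4\setminus\F_2$. It commutes with $G_H$. An element $\sigma\in G_F\setminus G_H$ acts semilinearly on $E[2]$ and interchanges the factors of $A$. So it maps $(z,\omega z)$ to $(\omega^2\sigma z,\sigma z)$, which lies on the graph of $\theta$. As $\Aut(E)=\{\pm1\}$, we are in case (b).

If $h$ is even, then $E'$ differs from $E$ by an ideal class of order two. The discriminant of $K$ is odd, so by genus theory this class contains an integral ideal $\id=\bar\id$ of odd norm. There is an isogeny $\eta:E\to E'$ over $\Qb$ with kernel $E[\id]$, unique up to sign. Its $G_k$-conjugates are among $\pm\eta$ and $\pm\hat\eta$, where $\hat\eta$ is the dual isogeny. On the $2$-torsion, $\eta$ and $\hat\eta$ are inverse to each other. So the graph of $\theta=\eta|_{E[2]}$ is $G_k$-stable. As $j(E)\neq j(E')$, we are again in case (b).

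By Step 2, we obtain an admissible K3 surface over $k$ with a free mark. Its Weil restriction to $\Q$ has dimension $2h$ if $h$ is odd, and $h$ if $h$ is even. In both cases this divides $n$. Let $W$ be the power of dimension $n$, and put all marks into one part. Then $\Gamma$ acts freely, so $X=W/\Gamma$ is already smooth (compare \cite{OS} for related uses of Enriques involutions). Lemma \ref{l:coh} and Step 1 give the claim.

\textbf{Step 6.} \emph{Every newform $f$ as in Theorem \ref{thm} is realised after a twist.}

By \cite{R}, the Galois representation of $f$ is irreducible and induced from a Hecke character $\phi$ of $K$ of $\infty$-type $n$. This character is admissible (cf.~\cite{S1}). Indeed, let $p=\p\bar\p$ be a split prime not dividing the level. Then $\phi(\p)$ and $\phi(\bar\p)$ are the roots of a quadratic polynomial over $\Q$. Some power of $\phi(\p)$ generates a power of $\p$, so it lies in $K\setminus\Q$. Hence the two roots are conjugate elements of $K$. Admissibility follows because such primes $\p$ generate every ray class group.

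Thus $\chi=\phi/\phi_0$ is a character $G_K\to\OO_K^*$ with $\chi(c\sigma c)=\overline{\chi(\sigma)}$. Setting $\chi(\sigma c)=\chi(\sigma)$ extends it to a cocycle $G_\Q\to\OO_K^*$.

Suppose that $\OO_K^*=\{\pm1\}$, so that $\chi$ is a quadratic character of $G_\Q$. In Step 4, replace $Y$ by its twist by $\chi$ with respect to the first mark. The marks commute, so they remain defined over $F_0$. By the description in Step 1, $\phi_0$ is multiplied by $\chi^{\#G}=\chi$. In Step 5, twist $X$ by $\chi$ with respect to the involution generating $\Lambda/\Gamma$. This has the same effect.

If $K=\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$, then $h=1$ and the variety of Step 4 is a join of $n$ copies of $E$. Twisting one copy by the cocycle $\chi^{\pm1}$ with values in $\Aut(E_{\Qb})=\OO_K^*$ multiplies $\phi_0$ by $\chi$, for the appropriate sign.

In every case the middle cohomology now contains $\phi$. By Frobenius reciprocity, it contains the irreducible representation induced from $\phi$. This proves Theorem \ref{thm}. \qed

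\section{Limits of Kummer constructions}\label{s:opt}

\begin{Definition}
Let $W$ be a product of Weil restrictions to $\Q$ of elliptic curves with CM by orders in $K$ and of singular K3 surfaces with CM field $K$. Let $\Gamma$ be any finite Galois-stable group of automorphisms of $W_{\Qb}$ acting factor by factor, translations being allowed. A Calabi--Yau variety which is a crepant resolution of $W/\Gamma$ over $\Q$ is said to be \emph{of Kummer type with CM by $K$}.
\end{Definition}

The varieties of Step 4 are of this type. Indeed, by induction each variety in Steps 3 and 4 is a crepant resolution of a quotient of such a product by a group of products of marks. This proves the existence statement of Theorem \ref{thm:opt}.

If an elliptic curve with CM by an order in $K$ is defined over $L$, then the class number of the order divides $[L:\Q]$. If a singular K3 surface with CM field $K$ is defined over $L$, then the number of squares in the class group of some order in $K$ divides $[L:\Q]$, by \cite[\S5]{S2}. Both numbers are multiples of the odd part of $h$. This gives the divisibility statement. Theorem \ref{thm:opt} now follows from the next result.

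\begin{Proposition}
Assume that $h$ is odd, $2$ is inert, and $\Cl(K)$ is not cyclic. Then no Calabi--Yau variety of Kummer type with CM by $K$ has dimension $h$.
\end{Proposition}

\begin{proof}
Suppose that $\tilde X\to X=W/\Gamma$ is such a variety. By the above, $W=\Res_{L/\Q}C$ for an elliptic curve $C$ with $[L:\Q]=h$. Since $2$ is inert and $\OO_K^*=\{\pm1\}$, all non-maximal orders have class number greater than $h$. So $C$ has CM by $\OO_K$, and $G_K$ permutes the factors through the regular action of $\Cl(K)$.

The linear part $\Gamma_0$ of $\Gamma$ consists of sign changes. It fixes the volume form and no non-zero holomorphic form of degree $0<i<h$. Hence it is the group of all even sign changes. Let $A$ be the quotient of $W$ by the translations in $\Gamma$. This is an abelian variety over $\Q$ with an affine action of $\Gamma_0$, and $X=A/\Gamma_0$.

We claim that this action has a fixed point. The obstruction is a class
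\[
\xi\in H^1(\Gamma_0,A(\Qb))=H^1(\Gamma_0,A[2^\infty]),
\]
which is fixed by $G_H$ and killed by a power of $2$. The $2$-torsion of each factor of $W$ generates over $H$ the ray class field of $K$ modulo $2$, which is cubic over $H$. Choose an element $\sigma$ of a pro-$3$ subgroup of $G_H$ which is non-trivial on this field. It has order three on the $2$-adic Tate module of each factor. So $1+\sigma+\sigma^2=0$ on $A[2^\infty]$. This gives $3\xi=0$, and hence $\xi=0$.

The sum of the elements of $\Gamma_0$ is the zero endomorphism, so the fixed points form a coset of a finite $2$-group. Let $p$ be an odd prime such that the $p$-part $P$ of $\Cl(K)$ is not cyclic. A Sylow pro-$p$ subgroup of $G_K$ maps onto $P$ and stabilises one of the fixed points. Near its image, $X$ is isomorphic to $\C^h/\Gamma_0$.

As $X$ is $\Q$-factorial, $\tilde X\to X$ has a relatively ample exceptional divisor $-D$ with $D$ effective \cite[Lemma 2.62]{KM}. Summing its conjugates, we make $D$ Galois invariant. Over $\C^h/\Gamma_0$, all crepant divisors are toric, so the direct images of the sheaves $\OO(-jD)$, $j\geq0$, are monomial ideals. Hence $\tilde X$ is locally toric. It is given by a unimodular triangulation of the simplex $\Delta$ from section \ref{s:res}, with $s=h$. The triangulation is determined by the multiplicities of $D$, so it is $P$-invariant.

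Restrict the triangulation to the face spanned by the coordinates in one $P$-orbit. Its lattice points are the vectors $e_i+e_j$ with $i,j\in P$, and $P$ permutes them freely because it has odd order. The simplex containing the barycentre of this face in its relative interior is $P$-invariant and has at most $\#P$ vertices. So its vertices form one orbit
\[
\{e_i+e_{i+g}:\ i\in P\}
\]
for some $g\in P$. By unimodularity, these vectors are a basis of the lattice (\ref{eq:N}) with $s=\#P$. But they have even coordinate sum on every coset of $\langle g\rangle$, and there is more than one coset. This is a contradiction.
\end{proof}

\section{A Calabi--Yau variety with CM by $\Q(\sqrt{-4027})$}

For $K=\Q(\sqrt{-4027})$ we have $G=\Cl(K)=(\Z/3\Z)^2$, and $2$ is inert since $-4027\equiv5\bmod8$. Thus $h=9$ and $r=\delta=2$, which gives Corollary \ref{cor}. By Theorem \ref{thm:opt}, varieties of Kummer type exist exactly in the dimensions $18,27,36,\dots$. We write down the first one.

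Index the nine $j$-invariants of $\OO_K$ as $1728\,J_g$ with $g\in G$, such that $J_0$ is real and $\Gal(H/K)$ acts by translations. Fix $0\neq u\in G$ and put
\[
\alpha_g=J_{g+u}J_{g-u},\qquad \beta_g=(1-J_{g+u})(1-J_{g-u}).
\]
With $s=t+\beta/t$ and $w=t-\beta/t$, the surface (\ref{eq:inose}) becomes
\[
y^2=x^3-3\alpha\beta x+\alpha\beta(s-2\beta),\qquad w^2=s^2-4\beta.
\]
Its marks change the signs of $y$ and $w$. We place the nine conjugates in a $3\times3$ array, writing $g=(a,b)$. The invariants of $\Gamma$ are obtained by multiplying the $y$'s along the rows and the $w$'s along the columns. Hence $\tilde X$ is birational over $H$ to the variety in $\mathbb A^{24}$ given by
\begin{align*}
y_a^2&=\prod_{b}\bigl(x_{ab}^3-3\alpha_{ab}\beta_{ab}\,x_{ab}+\alpha_{ab}\beta_{ab}(s_{ab}-2\beta_{ab})\bigr)&&(a\in\Z/3\Z),\\
w_b^2&=\prod_{a}\bigl(s_{ab}^2-4\beta_{ab}\bigr)&&(b\in\Z/3\Z).
\end{align*}
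The action of $\Gal(H/\Q)$ on the indices gives the descent to $\Q$. The smooth model $\tilde X$ is a simply connected Calabi--Yau variety of dimension $18$. Its quadratic twists from Step 6 realise all newforms of weight $19$ with rational coefficients and CM by $K$.

\end{document}
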